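\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gf}{\mathfrak f}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gx}{\mathfrak x}
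\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{CM modular abelian varieties of excess rank:\\
a bound for the CM field\\
(with consequences for Gross's curves)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a newform of weight two and level $N$ with complex
multiplication (CM) by the field of discriminant $-D$. Call $f$
exceptional if $L(f,s)$ vanishes at $s=1$ to a higher order than its
functional equation requires. We bound the level of an exceptional
form, and hence its CM field, in terms of the part of the level that
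does not divide $D^2$. As the CM field runs over all imaginary
quadratic fields, only finitely many exceptional forms have level
dividing $D^2$. For a finite set of primes $S$, only finitely many
have trivial Nebentypus and level dividing $D^2$ times a product of
powers of primes in $S$. For large primes $p\equiv3\bmod4$, we obtain
the Mordell--Weil ranks of all CM factors of $J_1(p^2)$, and the exact
rank of Gross's curve $A(p)$ in every layer of many infinite towers.
The proof uses the recent zero-free half-plane for Dirichlet
$L$-functions.
\end{abstract}

\section{Introduction}

Let $K\subset\C$ be an imaginary quadratic field, with discriminant
$-D$, ring of integers $\cO_K$, quadratic character $\chi$, class
number $h$ and Hilbert class field $H$. Write $I(\gm)$ for the group
of fractional ideals prime to $\gm$. Let $\psi\colon I(\gm)\to\C^*$ be
a primitive Hecke character such that
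$\psi(\alpha\cO_K)=\eta(\alpha)\alpha$ for a character $\eta$ of
$(\cO_K/\gm)^*$. Then
$$
f=\sum_{(\ga,\gm)=1}\psi(\ga)\,e^{2\pi i\Nm(\ga)z}
$$
is a newform of weight two, level $N=D\Nm(\gm)$ and Nebentypus
$\varepsilon=\chi\cdot\eta|_\Z$. All CM newforms of weight two are of
this form.

Gonz\'alez and Lario \cite{GL} determined the elliptic directions of
the abelian variety $A_f$ attached to $f$. In level $p^2$, with $p>3$ a
prime and $p\equiv3\bmod4$, they found one such variety for each
divisor $d$ of $(p-1)/2$. It has dimension $h\varphi(d)$, its
Nebentypus has order $d$, and for $d=1$ it parametrizes Gross's curve
$A(p)$ \cite{Gross}. The present paper is about the Mordell--Weil
groups of the varieties $A_f$.

Put $r(f)=1$ if $\varepsilon$ is trivial and the sign of the functional
equation is $-1$, and $r(f)=0$ otherwise. We say that $f$ is {\it
exceptional} if
$$
\ord_{s=1}L(f,s)>r(f)\,.
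$$
The rank of $A_f(\Q)$ is known whenever $f$ is not exceptional.
Exceptional forms do exist: every CM elliptic curve over $\Q$ of rank
at least two gives one.

Two kinds of results exclude exceptional forms. In the first kind, $K$
varies and $\psi$ is very special. Montgomery and Rohrlich \cite{MR}
and Miller and Yang \cite{MY} treat the canonical characters, which
include the case $d=1$ above. Small quadratic twists of these are
treated in \cite{Yang,MY}. All these forms have trivial Nebentypus. In
the second kind, $K$ and a finite set of primes are fixed, and the
conductor grows. Greenberg \cite{Greenberg} and Rohrlich \cite{Roh84}
for $h=1$, and Jia \cite{Jia} for any $h$, show that an anticyclotomic
tower of characters with trivial Nebentypus contains only finitely many
exceptional forms. For the division towers of a fixed curve, see
\cite{Roh88}. The arguments of \cite{Roh84,Jia} rest on Ridout's
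$p$-adic form of Roth's theorem, and they leave an undetermined finite
set of exceptions for each $K$.

We let the field and the conductor vary together, and we allow any
Nebentypus. It turns out that the set of exceptions is empty for all
but finitely many $K$. Set
$$
N_0=\frac{N}{\gcd(N,D^2)}=\frac{\Nm(\gm)}{\gcd(\Nm(\gm),D)}\,.
$$
Decompose $\varepsilon$ into characters of prime power conductor, and
let $d$ be the order of the product of those whose conductor is prime
to $N_0$. Define
$$
R=\gcd(N_0,d)\prod_{\ell\mid N_0}\ell\,,
$$
where $\ell$ runs over primes. The forms of level $p^2$ in \cite{GL}
all have $R=1$.

\begin{theorem}\label{main}
There is an absolute constant $\kappa\geq1$ such that every exceptional
CM newform of weight two satisfies $N\leq(2R)^\kappa$. In particular,
$D\leq(2R)^\kappa$.
\end{theorem}

\begin{cor}\label{finite}
Let $B$ be a positive integer. Consider the CM newforms of weight two,
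for all imaginary quadratic fields, that satisfy one of the following
conditions:
\begin{itemize}
\item[(i)] every prime factor of $N_0$ and of the conductor of
$\varepsilon^2$ divides $B$;
\item[(ii)] $N_0\leq B$.
\end{itemize}
Only finitely many of them are exceptional, and these have
$N\leq(2B)^{2\kappa}$.
\end{cor}

One ingredient of the proof is recent and so far available as a
preprint. It is the theorem of \cite{QRH} (see also \cite{Liu}) that no
Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$. We use
it only through Lemma~\ref{zerofree}. We have not computed $\kappa$.

The proof occupies Sections 2 to 5. It starts from Rohrlich's idea of
averaging over Galois conjugates. In Section~2 we show that the
conjugates of $\psi$ include its twists by a large group of characters.
For unramified twists this goes back to \cite{Roh80}. Section~3 treats
the case in which $\varepsilon$ is deeply ramified, by $\ell$-adic
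stationary phase. In the remaining case the two halves of the
functional equation have the same size and may cancel. We evaluate them
in Section~4, and in Section~5 we separate them by means of a small
split prime. The same prime reduces the central derivative to the
central value. A sieve then takes the place of Ridout's theorem.

Section~6 contains the applications. The first one says that few bad
primes and a large CM field force rank zero.

\begin{theorem}\label{curves}
Let $C$ be an elliptic curve over $H$ with CM by $\cO_K$, whose torsion
points are defined over abelian extensions of $K$. Assume that $C$ has
good reduction at the primes not dividing $B$, and that
$D>(2B)^{2\kappa}$. Then $C(L)$ is finite for every finite abelian
extension $L/K$ that contains $H$ and is unramified outside $B$.
\end{theorem}

The second one concerns Gross's curves.

\begin{theorem}\label{gross}
Let $p\equiv3\bmod4$ be a prime with $p>(2B)^{2\kappa}$, where
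$B\geq1$. Put $K=\Q(\sqrt{-p})$ and $\gp=\sqrt{-p}\,\cO_K$. Let $\psi$
have conductor $\gp$ and trivial Nebentypus.
\begin{itemize}
\item[(i)] Every CM factor $A_f$ of $J_1(p^2)$ with nontrivial
Nebentypus has finite Mordell--Weil and Tate--Shafarevich groups over
$\Q$, and satisfies the full Birch and Swinnerton-Dyer conjecture.
\item[(ii)] Let $L\supseteq H$ be a finite abelian extension of $K$.
Assume that it is unramified outside $B$, or that its conductor divides
$\gp\gn$ with $\Nm(\gn)\leq B$. Then the rank of $A(p)(L)$ is twice the
number of characters $\xi$ of $\Gal(L/K)$ for which $\psi\xi$ has
trivial Nebentypus and sign $-1$. The Tate--Shafarevich group of $A(p)$
over $L$ is finite.
\item[(iii)] Let $L$ be $H(e^{2\pi i/p})$, or any layer of the
cyclotomic $\Z_\ell$-extension of $H$ for an odd prime $\ell\leq B$.
Then $A(p)(L)$ has rank $0$ if $p\equiv7\bmod8$, and rank $2h$ if
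$p\equiv3\bmod8$.
\end{itemize}
\end{theorem}

\section{The conjugates of $\psi$}

Sums over ideals run over integral ideals prime to $\gm$. Characters
are extended by zero, and $\ee(x)=e^{2\pi ix}$. Note that
$|\psi(\ga)|=\Nm(\ga)^{1/2}$ and $\eta(-1)=-1$.

We begin with the classical facts that will be needed. For $X>0$, put
$$
L_\psi(X)=\sum_\ga\frac{\psi(\ga)}{\Nm(\ga)}\,e^{-2\pi\Nm(\ga)/X}\,.
$$
Hecke's functional equation gives
\begin{equation}\label{afe}
L(f,1)=L_\psi(X)+W(\psi)\,\overline{L_\psi(N/X)}\,,\qquad|W(\psi)|=1\,.
\end{equation}
Choose an integral ideal $\gb$ prime to $\gm$ with
$\gb\gm=\gamma\cO_K$. By \cite[Theorem~3.3.1]{Miyake},
\begin{equation}\label{root}
W(\psi)=\frac{W_0}{\psi(\gb)}\sum_{x\in\gb/\gb\gm}\eta(x)\,
\ee\Big(\operatorname{Tr}\frac{x}{\gamma\sqrt{-D}}\Big)\,,
\end{equation}
where $W_0$ depends only on $\gm$, $\gb$ and $\gamma$. If $\varepsilon$
is trivial, then $L_\psi(X)$ is real, and $W(\psi)=\pm1$ is the same
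for all conjugates of $f$. If moreover $W(\psi)=-1$, then
\begin{equation}\label{deriv}
L'(f,1)=2\int_0^{\sqrt N}L_\psi(X)\,\frac{dX}{X}\,.
\end{equation}
The vanishing of $L(f,1)$ is invariant under Galois conjugation of $f$
\cite{Shimura77}. For trivial Nebentypus, so is the property of having
a simple zero at $s=1$ \cite[Corollary~V.1.3]{GZ}. Hence all conjugates
of an exceptional form are exceptional.

\medskip

Suppose that Theorem~\ref{main} is false. Then there is a sequence of
exceptional forms along which
$$
N\to\infty\,,\qquad R=N^{o(1)}\,.
$$
Until the end of Section~5, $f$ runs over such a sequence. We write
$a\preceq b$ for $|a|\leq N^{o(1)}b$, uniformly in all other variables.

Let $S$ be the set of primes dividing $2N_0$, let $P$ be their product,
and put $M=P^2$. Thus $P\preceq1$. Write $\gm=\gm_1\gm_2$, with $\gm_1$
prime to $P$ and $\gm_2$ supported above $S$, and write accordingly
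$\eta=\eta_1\eta_2$. By the definition of $N_0$, the ideal $\gm_1$ is a
product of distinct ramified primes. Its norm $D_1$ divides $D$, and
$\eta_1$ is a primitive Dirichlet character modulo $D_1$. It is the
$D_1$-component of $\chi\varepsilon$, so its order divides $2d$.

Set $\Z_S=\prod_{\ell\in S}\Z_\ell$ and $\cO_S=\cO_K\otimes\Z_S$. The
map $x\mapsto\exp(Mx)$ is an isomorphism from $\Z_S[\sqrt{-D}]$ onto
$$
U=1+M\,\Z_S[\sqrt{-D}]\,,
$$
which has index at most $2M^2$ in $\cO_S^*$. Let $q$ be the order of
$\eta_2$ on $1+M\Z_S$, and let $cq$ be its order on $U$. The kernel of
$x\mapsto\eta_2(\exp(Mx))$ has index $cq$ and meets $\Z_S$ in $q\Z_S$.
It is therefore $\Z_S\,q+\Z_S\,\omega$ for some
$\omega\in\Z+c\sqrt{-D}$. Consider the ring
$$
\cR=\Z_S+\Z_S\,\omega=\Z_S+\Z_S\,c\sqrt{-D}\,,
$$
which contains $2c\,\cO_S$. For each divisor $k$ of $q$, consider the
group
\begin{equation}\label{Gk}
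G_k=\bigsqcup_{s\bmod k}\big(\exp(Ms\omega)+Mk\,\cR\big)\,.
\end{equation}
Then $G_q=U\cap\ker\eta_2$, and $G_q\subseteq G_k\subseteq1+M\cR$. Let
$\cG_0$ be the group of principal ideals in $I(P\gm)$ that have a
generator in $G_q$.

The next lemma is a case of Schinzel's theorem on abelian binomials
\cite{Schinzel}.

\begin{lemma}\label{abelian}
If $\psi(\ga)$ lies in the maximal abelian extension $\Q^{\rm ab}$ of
$\Q$, then $\ga^2$ is principal.
\end{lemma}

\pf Put $x=\psi(\ga)$, and choose $m\geq1$ such that $x^m$ lies in $K$
and generates $\ga^m$. Let $t$ be an integer prime to $mD$ with
$\chi(t)=1$. Choose $\tau\in\Gal(\Q^{\rm ab}/K)$ raising $m$-th roots of
unity to the power $t$. Any $\sigma$ in this Galois group multiplies
$x$ by an $m$-th root of unity and commutes with $\tau$, so it fixes
$\tau(x)/x^t$. This element of $K$ generates $\ga^{1-t}$. The greatest
common divisor of the integers $t-1$ is $|\cO_K^*|$, which equals $2$
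unless $h=1$. \epf

\begin{proposition}\label{orbit}
There is a subgroup $\cG\subseteq I(\gm)$, containing the ray modulo
$\gm$, such that:
\begin{itemize}
\item[(i)] for every character $\xi$ of $I(\gm)/\cG$, the character
$\psi\xi$ is a conjugate of $\psi$ over $K$;
\item[(ii)] the square of every ideal in $\cG$ is principal;
\item[(iii)] $\cG\cap I(P\gm)$ contains $\cG_0$ with index $\preceq1$.
\end{itemize}
\end{proposition}

\pf Consider the roots of unity for which the $S$-part of the order
divides $P^3d$. Let $F$ be the field that they generate. It contains no
other roots of unity. It contains $K$, the values of $\eta_1$, the
number $i$, and all roots of unity of prime order. Define
$$
\cG=\{\ga\in I(\gm)\colon\psi(\ga)\in F\}\,.
$$

We use Kneser's theorem \cite{Kneser}. It says that if a subfield $F$
of $\C$ contains $i$ and all roots of unity of prime order, and if
$\Gamma\subset\C^*$ is a group containing $F^*$ with finite index, then
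$[F(\Gamma):F]=[\Gamma:F^*]$. Thus $\psi$ has exactly $[I(\gm):\cG]$
conjugates over $F$. Each one is the product of $\psi$ by a character
of $I(\gm)/\cG$, and (i) follows. Part (ii) follows from
Lemma~\ref{abelian}.

It is clear that $\cG_0\subseteq\cG$. The $2$-torsion of the class
group has order $\preceq1$, by genus theory. By (ii), the ideals with a
generator $\alpha\in U$ therefore have index $\preceq1$ in
$\cG\cap I(P\gm)$. For these ideals $\eta_2(\alpha)$ lies in $F$, so it
takes at most $\gcd(cq,P^3d)$ values. Now $cq$ divides $\Nm(\gm_2)$,
which divides $P^6N_0$. Hence $\gcd(cq,P^3d)\leq P^9R\preceq1$. \epf

For a set of ideals $\cC$, put
$$
L(\cC,X)=\sum_{\ga\in\cC}\frac{\psi(\ga)}{\Nm(\ga)}\,e^{-2\pi\Nm(\ga)/X}\,,
\qquad
\theta(\cC,X)=\sum_{\ga\in\cC}\psi(\ga)\,e^{-2\pi\Nm(\ga)/X}\,.
$$
These sums are related by
\begin{equation}\label{integral}
L(\cC,X')-L(\cC,X)=2\pi\int_X^{X'}\theta(\cC,x)\,\frac{dx}{x^2}\,.
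\end{equation}
Let $\cH$ be a group between $\cG$ and $I(\gm)$. Then $L(\gc\cH,X)$ is
the average of $\overline{\xi(\gc)}L_{\psi\xi}(X)$ over the characters
$\xi$ of $I(\gm)/\cH$, and all the $\psi\xi$ give exceptional forms of
level $N$. Finally, let $\cD$ be a finite set of integral ideals prime
to $\gm$. With $\mu$ the M\"obius function, put
$w(\ga)=\sum_{\gd\in\cD,\ \gd\mid\ga}\mu(\gd)$. Then
\begin{equation}\label{sieve}
\sum_{\gd\in\cD}\mu(\gd)\frac{\psi(\gd)}{\Nm(\gd)}\,
L\Big(\gd^{-1}\cH,\frac{X}{\Nm(\gd)}\Big)
=\sum_{\ga\in\cH}w(\ga)\frac{\psi(\ga)}{\Nm(\ga)}\,e^{-2\pi\Nm(\ga)/X}\,.
\end{equation}

\section{Deeply ramified Nebentypus}

The goal of this section is to prove that $q\preceq1$. We need two
elementary lemmas.

\begin{lemma}\label{phase}
Let $k\mid q$, and let $\phi\colon\cR\to\Z_S$ be a linear form. Let $g$
be the largest divisor of $k$ such that
$\phi(\omega\cR)\subseteq g\Z_S$. Then
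$$
\Big|\sum_{s\bmod k}\ee\Big(\frac{\phi(\exp(Ms\omega))}{Mk}\Big)\Big|
\leq P^3\sqrt{kg}\,.
$$
\end{lemma}

\pf Write $\phi(\omega x)=g\,\phi_1(x)$. Up to a constant factor of
modulus one, the summand is $\ee(\Phi(s)\,g/k)$, where
$\Phi(s)=\phi(\exp(Ms\omega)-1)/(Mg)$. With $u=\exp(Ms\omega)$, we have
$$
\Phi(s+x)=\Phi(s)+\sum_{j\geq1}\frac{M^{j-1}x^j}{j!}\,\phi_1(\omega^{j-1}u)\,.
$$
By the Chinese remainder theorem, it is enough to prove the bound
$\ell^3\sqrt{kg}$ when $k$ is a power of a prime $\ell$. Put
$k/g=\ell^a$ and $b=\lfloor a/2\rfloor$. The bound is trivial if $b=0$.
So assume $b\geq1$, and note that $\phi_1$ is then nonzero modulo
$\ell$.

For $j\geq2$ one has $M^{j-1}/j!\in\ell\Z_\ell$. Shifting $s$ by
multiples of $\ell^{a-b}$, we see that only those $s$ with
$\Phi'(s)=\phi_1(u)\equiv0\bmod\ell^b$ contribute. Fix such an $s$.
Since $u,\omega u$ is a basis of $\cR$, the number $\phi_1(\omega u)$
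is an $\ell$-adic unit. Hence $\Phi'(s+x)-\Phi'(s)$ has the same
$\ell$-adic valuation as $Mx$, for every $x$. It follows that at most
$k\,\ell^{2-b}\leq\ell^3\sqrt{kg}$ residues contribute. \epf

\begin{lemma}\label{lattice}
Let $\Lambda$ be a plane lattice with covolume $v$, shortest length
$\nu$ and dual $\Lambda^\vee$. For all $X>0$,
$$
\frac Xv\sum_{0\neq\beta\in\Lambda^\vee}e^{-X|\beta|^2}\ll1+\frac{\sqrt X}{\nu}\,.
$$
\end{lemma}

\pf The dual has a reduced basis with lengths comparable to $\nu/v$ and
$1/\nu$. So the sum is $\ll t_1+t_2+t_1t_2$, where
$t_1=v/(\nu\sqrt X)$ and $t_2=\nu/\sqrt X\ll t_1$. \epf

\begin{proposition}\label{poisson}
Let $\cC$ be a coset of $\cG$. For $X\leq q^{3/2}$, it contains
$\preceq X^{1/3}$ integral ideals of norm at most $X$. For all $X>0$,
$$
\theta(\cC,X)\preceq X^{5/6}+X\,q^{-1/4}\,.
$$
\end{proposition}

\pf Write $\ga=\gs\ga'$, with $\gs$ supported above $S$ and $\ga'$ prime
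to $P$. We have $\sum_\gs\Nm(\gs)^{-1/3}\preceq1$. By
Proposition~\ref{orbit}~(iii), it is therefore enough to prove both
bounds for a coset $\cC=\gb^{-1}\cG_0$ with $\gb\in I(P\gm)$. They are
trivial for $X<1$.

Let $\Lambda$ be the lattice of elements of $\gb$ whose image in $\cO_S$
lies in $\cR$. Give it the metric
$\|\alpha\|^2=\Nm(\alpha)/\Nm(\gb)$, so that its covolume is
$c\sqrt D$. The integral ideals of $\cC$ are the $\alpha\gb^{-1}$ with
$\alpha\in\Lambda\cap G_q$ prime to $\gm_1$. Each occurs once, and
$\psi(\alpha\gb^{-1})=\eta_1(\alpha)\alpha/\psi(\gb)$. We claim that,
for $k\mid q$,
\begin{align}
\sum_{\alpha\in\Lambda\cap G_k}e^{-2\pi\|\alpha\|^2/X}
&\preceq\frac{X}{k\sqrt D}+\sqrt k+\sqrt{X/k}\,,\label{count}\\
X^{-1/2}\,\theta(\cC,X)&\preceq\sqrt{D_1q}+\sqrt{X/q}\,.\label{cancel}
\end{align}

Put $\Delta=1$ in the first case, and put $\Delta=D_1$ and $k=q$ in the
second. Each sum is of the form $\sum_{\alpha\in\Lambda}
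a(\alpha)V(\alpha)$. The smooth weight satisfies
$\widehat V(\beta)\ll Xe^{-X\|\beta\|^2}$, and in the second case
$\widehat V(0)=0$. The function $a$ is defined on a quotient
$$
\Lambda/\Lambda'=\cR/Mk\cR\times\Z/\Delta\Z\,.
$$
We apply Poisson summation. The zero frequency gives at most the first
term of (\ref{count}), and nothing in (\ref{cancel}).

A frequency $\beta\in\Lambda'^\vee$ defines a character
$\ee(\phi(\cdot)/Mk)$ of $\cR/Mk\cR$, and so a divisor $g$ of $k$ as in
Lemma~\ref{phase}. By (\ref{Gk}), that lemma and the bound for Gauss
sums, the finite Fourier transform of $a$ at $\beta$ is
$\preceq\sqrt{\Delta kg}$. The character is trivial on $M\gq$, where
$$
\gq=k\cR+(k/g)\,\omega\cR\,.
$$
So $\beta$ lies in the dual of the lattice $\Lambda_g$ defined by
$\Lambda_g/\Lambda'=M\gq/Mk\cR$. The index $j=[\Lambda_g:\Lambda']$ is
at least $g$, because $\omega$ is part of a basis of $\cR$. Since $\gq$
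is an ideal of index $k^2/j$ in $\cR$, the integer $\|\alpha\|^2$ is
divisible by $\Delta k^2/j$ for all $\alpha\in\Lambda_g$. By
Lemma~\ref{lattice}, the nonzero frequencies with a given $g$
contribute
$$
\preceq\frac{\sqrt{\Delta kg}}{j}\Big(1+\sqrt{\frac{Xj}{\Delta k^2}}\Big)
\leq\sqrt{\Delta k}+\sqrt{X/k}\,.
$$
There are $\preceq1$ values of $g$, so the claim is proved.

If $1\leq X\leq q^{3/2}$, choose $k\mid q$ with
$X^{2/3}/P\leq k\leq X^{2/3}$. The right side of (\ref{count}) is then
$\preceq X^{1/3}$. If $q^{3/2}\leq X\leq Dq^{3/2}$, choose $k=q$. It is
then $\preceq X^{1/2}q^{-1/4}$. In both ranges, (\ref{count}) at $2X$
bounds $X^{-1/2}\theta(\cC,X)$ as required. For $X\geq Dq^{3/2}$, use
(\ref{cancel}). \epf

\begin{proposition}\label{deep}
One has $q\preceq1$.
\end{proposition}

\pf Otherwise we may assume that $q$ exceeds a fixed positive power of
$N$. All the conjugates $\psi\xi$ have vanishing central value, so
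(\ref{afe}) gives $L_{\psi\xi}(N^2)\ll e^{-N}$. The same bound then
holds for $L(\cC,N^2)$, for every coset $\cC$ of $\cG$. By
(\ref{integral}) and Proposition~\ref{poisson},
$$
L(\cC,X)\preceq X^{-1/6}\qquad\text{for }1\leq X\leq q\,.
$$
Apply (\ref{sieve}) with $\cH=\cG$ and $X=q$, taking for $\cD$ the
ideals of norm at most $Y=q^{1/8}$. The left side is
$\preceq Y^{1/2}(X/Y)^{-1/6}=q^{-1/12}$.

On the right side, the ideal $\cO_K$ contributes $1+o(1)$, and
$w(\ga)=0$ for $1<\Nm(\ga)\leq Y$. The ideals with
$Y<\Nm(\ga)\leq q^{3/2}$ contribute $\preceq Y^{-1/6}$, by the first
part of Proposition~\ref{poisson}. The remaining ones are negligible.
Thus the left side tends to $0$ and the right side tends to $1$, which
is absurd. \epf

\section{Sums over ring classes}

Now that $q\preceq1$, we shall average only over ring class characters.
The root number varies in a simple way under these twists.

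\begin{lemma}\label{ring}
There are a positive integer $c_0$ dividing $\gm_2$, a group $\cH$
between $\cG$ and $I(\gm)$, and an ideal $\gx\in I(\gm)$ in the ideal
class of $\gm$, such that:
\begin{itemize}
\item[(i)] $\cH$ is a union of $n\preceq1$ ring classes of conductor
$c_0$, and the square of every ideal in $\cH$ is principal;
\item[(ii)] $W(\psi\xi)=\xi(\gx)W(\psi)$ for every character $\xi$ of
$I(\gm)/\cH$;
\item[(iii)] with $y=c_0\sqrt D$, one has $N=y^2D_1N^{o(1)}$; in
particular $y\geq N^{1/4-o(1)}$.
\end{itemize}
\end{lemma}

\pf Put $Q=MqD_1$. For $z\in\Z$, the integer $1+Qz$ is prime to $\gm$
and $\eta(1+Qz)=1$. Replace $x$ by $x(1+Qz)$ in (\ref{root}), and
average over $z$. The sum is unchanged if we keep only those $x$, prime
to $\gm$, for which $\beta=Qx/\gamma$ satisfies
$\operatorname{Tr}(\beta/\sqrt{-D})\in\Z$. This condition means that
$\beta\in\Q+\cO_K$. Such an $x$ exists, because $W(\psi)\neq0$.

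The denominator ideal of $\beta$ is $\gm/(\gm,Q)$. As
$\beta\in\Q+\cO_K$, this ideal is generated by a positive integer $c_0$,
and $c_0\beta$ is congruent modulo $c_0$ to a rational integer prime to
$c_0$. Let $\cP\subseteq I(\gm)$ be the group of principal ideals with a
generator congruent modulo $c_0$ to a rational integer. Its cosets are
the ring classes of conductor $c_0$. We have shown that all the $x$
that were kept lie in one ring class.

Put $\cH=\cG\cP$, and $\gx=x\gb^{-1}$ for one of these $x$. If $\xi$ is
trivial on $\cH$, it is trivial on rational ideals. So the same $x$ are
kept in the formula for $W(\psi\xi)$, and (ii) follows.

The character $\eta_2$ is trivial on $1+Mq\cR\supseteq1+2Mqc\,\cO_S$.
Hence $\gm$ divides $2cQ$, and $c_0$ divides $2c$. Since
$G_q\subseteq1+M\cR$, this gives $\cG_0\subseteq\cP$. Every ray class
contains ideals prime to $P$, so (i) follows from
Proposition~\ref{orbit}. Finally, $\gm=c_0\,\gm_1(\gm_2,Mq)$, which
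gives the first formula in (iii). The second holds because
$D_1\leq y^2$. \epf

From here on we need the zero-free half-plane.

\begin{lemma}\label{zerofree}
Let $\rho$ be a nonprincipal Dirichlet character modulo $m$. For
$t\geq1$ and $\epsilon>0$,
$$
\sum_{k\leq t}\rho(k)\ll_\epsilon m^\epsilon t^{9/10}\,,\qquad
\sum_{\substack{r\leq t\\ r\text{ prime}}}\rho(r)\log r\ll t^{9/10}(\log m)^2\,,
$$
and $m^{-\epsilon}\ll_\epsilon|L(1,\rho)|\ll_\epsilon m^\epsilon$.
\end{lemma}

\pf By \cite{QRH}, $L(s,\rho)$ has no zero with
$\operatorname{Re}s>7/8$. The Borel--Carath\'eodory and three circles
theorems then give
$L(s,\rho)^{\pm1}\ll_\epsilon(m(|s|+1))^\epsilon$ for
$\operatorname{Re}s\geq8/9$, by Littlewood's argument. This contains the
last assertion, and Perron's formula gives the first. The second
follows from the explicit formula. See \cite[Chapter~5]{IK} for these
standard deductions. \epf

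We regard $\eta|_\Z$ as an odd Dirichlet character modulo $\Nm(\gm)$,
and put
$$
\lambda(x)=\sum_{k\geq1}\frac{\eta(k)}{k}\,e^{-2\pi k^2/x}\,,\qquad
\lambda(\infty)=L(1,\eta|_\Z)\,.
$$
Lemma~\ref{zerofree} and partial summation give
\begin{equation}\label{lambda}
\lambda(x)-\lambda(\infty)\preceq\min(1,x^{-1/20})\,,\qquad
|\lambda(\infty)|=N^{o(1)}\,.
\end{equation}

An integral ideal is {\it primitive} if no rational integer greater
than $1$ divides it. Every integral ideal prime to $\gm$ is uniquely of
the form $k\gb$, with $k\geq1$ and $\gb$ primitive, and $\gb$ lies in
the same ring class. We call an ideal {\it short} if it is primitive
and has norm less than $y/2$.

The primitive ideals of a ring class correspond to primitive vectors
for a positive binary form of discriminant $-y^2$. So a ring class
contains at most one short ideal, and $O(1+Z/y)$ primitive ideals of
norm at most $Z$. Consequently, a coset $\cC$ of $\cH$ contains at most
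$n$ short ideals. It contains $O(nZ/y)$ integral ideals of norm at most
$Z$ that are not rational multiples of short ones. Put
$$
T(\cC,X)=\sum_{\gb\in\cC\text{ short}}\frac{\psi(\gb)}{\Nm(\gb)}\,
\lambda\Big(\frac{X}{\Nm(\gb)}\Big)\,,\qquad0<X\leq\infty\,.
$$
For $0<X<\infty$ we obtain
\begin{equation}\label{easy}
L(\cC,X)-T(\cC,X)\preceq\frac{\sqrt X}{y}\,,\qquad
T(\cC,X)-T(\cC,\infty)\preceq X^{-1/20}\,.
\end{equation}

We need the first estimate up to $X=\sqrt N$. It says nothing there
when $y=N^{1/4+o(1)}$, which is the case for the forms of level $p^2$.
The next lemma fills this gap. Call a coset of $\cH$ {\it admissible}
if it is $\gc\cH$ or $\gx\gc\cH$, where $\gc=\gc_1\gc_2^{-1}$ for
integral ideals $\gc_1,\gc_2$ prime to $\gm$ with
$\Nm(\gc_1\gc_2)\leq N^{1/1000}$.

\begin{lemma}\label{rows}
Assume that $y=N^{1/4+o(1)}$. If $\cC$ is admissible and
$D^{9/10}\leq X\leq\sqrt N$, then $\theta(\cC,X)\preceq XN^{-1/125}$.
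\end{lemma}

\pf We have $D_1\leq D\leq y^2$. So Lemma~\ref{ring}~(iii) gives
$D=N^{1/2+o(1)}$, $D/D_1\preceq1$ and $\Nm(\gm_2)\preceq1$.

It is enough to treat a single ring class $\cC'\subseteq\cC$. Its ideal
class is that of $\gc$ or of $\gm\gc$, multiplied by a class of order
at most $2$. By genus theory, the latter is represented by a product of
distinct ramified primes. Hence the inverse of the ideal class of
$\cC'$ contains an ideal $\gb\gf$, where $\gb$ divides $\gm_1$, the
integral ideal $\gf$ is prime to $\gm_1$, and
$E=\Nm(\gf)\preceq N^{1/1000}$.

The ideal $\gm_1$ is in the same class as $\sqrt{-D}\,\gm_1^{-1}$, whose
norm is $\preceq1$. So we are free to replace $\gb$ by $\gm_1\gb^{-1}$,
and we may assume that $b=\Nm(\gb)\leq\sqrt{D_1}$. Let $\rho$ be the
component of $\eta_1$ modulo $D_1/b$. It is primitive and nonprincipal.

The integral ideals of $\cC'$ are of the form
$\ga=\alpha(\gb\gf)^{-1}$, where
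$$
\alpha=\tfrac12\big(bu+v\sqrt{-D}\big)\in\gb\gf\,,\qquad u,v\in\Z\,.
$$
Put $Q_1=2E\Nm(\gm_2)$, which is prime to $D_1$. Fix $v$, and fix $u$
modulo $Q_1$. Then $\alpha$ is fixed modulo $\gb^2\gf\gm_2$. This
determines whether $\ga$ is integral and prime to $\gb\gm_2$. If it is,
it also determines the ring class of $\ga$, and
$$
\psi(\ga)=C_0\,\alpha\,\rho(u)\,,\qquad|C_0|=(bE)^{-1/2}\,,
$$
with $C_0$ constant along the progression.

Remove the common factor of $u$ and $Q_1$, and detect the progression
by Dirichlet characters. Their products with $\rho$ are nonprincipal.
By Lemma~\ref{zerofree}, the sum of $\rho(u)$ over the terms of the
progression between $0$ and $t$ is $\preceq|t|^{9/10}$. Now
$$
4\Nm(\ga)/X=(u/U_0)^2+(v/V_0)^2\,,\qquad
U_0=\sqrt{EX/b}\,,\quad V_0=\sqrt{bEX/D}\,.
$$
We sum by parts in $u$, and then sum over $v$ and over the
progressions. This gives
$$
\theta(\cC',X)\preceq Q_1\sqrt X\,U_0^{9/10}(1+V_0)\,.
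$$
In our range, $U_0(1+V_0)\preceq E\sqrt X$ and $U_0\geq D^{1/5}$. So the
last expression is $\preceq E^2XD^{-1/50}\preceq XN^{-1/125}$. \epf

\begin{proposition}\label{asymptotic}
After passing to a subsequence, there is a fixed $\delta$, with
$0<\delta\leq1/2000$, such that
$$
L(\cC,X)=T(\cC,X)+O(N^{-\delta})
$$
for every admissible coset $\cC$ and all $0<X\leq\sqrt N$.
\end{proposition}

\pf We may assume that $\log y/\log N$ converges. The limit is at least
$1/4$. If it is larger, use (\ref{easy}). If it equals $1/4$, use
(\ref{easy}) for $X\leq D^{9/10}$. Between $D^{9/10}$ and $\sqrt N$,
both $L(\cC,X)$ and $T(\cC,X)$ vary by $\preceq N^{-1/125}$. For the
first this follows from (\ref{integral}) and Lemma~\ref{rows}, and for
the second from (\ref{easy}). \epf

\section{An auxiliary prime and a sieve}

In this section we complete the proof of Theorem~\ref{main}. We first
show that the sums $L(\cC,X)$ are small, and then that they cannot all
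be small.

\begin{lemma}\label{shift}
Let $\cC_1,\cC_2$ be cosets of $\cH$. There is a prime $r\preceq1$,
split in $K$ and prime to $N$, such that:
\begin{itemize}
\item[(i)] $|\varepsilon(r)-1|\geq1$ if $\varepsilon$ is nontrivial;
\item[(ii)] for both primes $\gr$ above $r$, for $j=1,2$, and for
$0<X\leq\infty$,
$$
T(\gr\,\cC_j,X)=\frac{\psi(\gr)}{r}\,T(\cC_j,X/r)+O(N^{-1/9})\,.
$$
\end{itemize}
\end{lemma}

\pf Let $t\geq(\log N)^{30}$. Lemma~\ref{zerofree} and the prime number
theorem give $\sum_{r\leq t}(1+\chi(r))\log r\sim t$. If $\varepsilon$
is nontrivial, then $\chi$, $\varepsilon$ and the odd character
$\chi\varepsilon$ are all nonprincipal, and so
$$
\sum_{r\leq t}(1+\chi(r))\big(\tfrac12-\operatorname{Re}\varepsilon(r)\big)\log r\sim\frac t2\,.
$$
In either case, there are $\gg t/\log t$ split primes $r\leq t$, prime
to $N$, that satisfy (i). The norms of the short ideals of
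$\cC_1\cup\cC_2$ have $O(n\log N)$ prime factors in total. So we can
choose $r\preceq1$ different from all of these.

Let $\gb\in\gr\,\cC_j$ be primitive of norm less than $y/(2r)$. If $\gr$
did not divide $\gb$, then $\overline\gr\gb$ would be a short ideal of
$\cC_j$, contrary to the choice of $r$. So $\gb=\gr\gb'$, where
$\gb'\in\cC_j$ is primitive of norm less than $y/(2r^2)$. Conversely,
such a $\gb'$ is prime to $r$, so $\gr\gb'$ is primitive. These terms
agree on the two sides of (ii). The other terms contribute
$\preceq y^{-1/2}\preceq N^{-1/8}$. \epf

\begin{proposition}\label{small}
Let $\gd$ be an integral ideal prime to $\gm$ with
$\Nm(\gd)\leq N^\delta$. For $0<X\leq\sqrt N$,
$$
L(\gd^{-1}\cH,X)\preceq N^{-\delta}+X^{-1/20}\,.
$$
\end{proposition}

\pf Put $\cC_1=\gd^{-1}\cH$, $\cC_2=\gx\gd\cH$ and
$T_j=T(\cC_j,\infty)$. By Proposition~\ref{asymptotic} and
(\ref{easy}), it suffices to prove that $T_1\preceq N^{-\delta}$. Choose
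$r$ and $\gr$ as in Lemma~\ref{shift}. All the cosets that occur below
are admissible. There are three cases.

\smallskip

{\it Case 1: $\varepsilon$ is nontrivial.} We average (\ref{afe}) over
the conjugates $\psi\xi$, using Lemma~\ref{ring}~(ii). For every
$\gc\in I(\gm)$, this gives
$$
L(\gc\cH,\sqrt N)+W(\psi)\,\overline{L(\gx\gc^{-1}\cH,\sqrt N)}=0\,.
$$
Take $\gc=\gd^{-1}$, and then $\gc=\gr\gd^{-1}$. Note that
$\gr^{-1}\cH=\overline\gr\cH$. We obtain
$$
T_1+W(\psi)\,\overline{T_2}\preceq N^{-\delta}\,,\qquad
\psi(\gr)\,T_1+W(\psi)\,\overline{\psi(\overline\gr)}\;\overline{T_2}\preceq N^{-\delta}\,.
$$
Since $\psi(\gr)\psi(\overline\gr)=\varepsilon(r)r$, we have
$\psi(\gr)=\varepsilon(r)\overline{\psi(\overline\gr)}$. Eliminating
$T_2$ gives $(\varepsilon(r)-1)T_1\preceq N^{-\delta}$, as required.

\smallskip

{\it Case 2: $\varepsilon$ is trivial and $W(\psi)=1$.} Here (\ref{afe})
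gives $L_{\psi\xi}(\sqrt N)=0$ for all $\xi$. So $L(\cC_1,\sqrt N)=0$,
and $T_1\preceq N^{-\delta}$.

\smallskip

{\it Case 3: $\varepsilon$ is trivial and $W(\psi)=-1$.} By
(\ref{deriv}), the integral $\int_0^{\sqrt N}L(\cC,X)\,dX/X$ vanishes
for every coset $\cC$ of $\cH$. By Proposition~\ref{asymptotic} and
Lemma~\ref{shift},
$$
L(\gr\,\cC_1,X)=\frac{\psi(\gr)}{r}\,L(\cC_1,X/r)+O(N^{-\delta})\,.
$$
Integrate this against $dX/X$ over $1/N\leq X\leq\sqrt N$. The range
$X<1/N$ contributes an exponentially small amount to both integrals.
Therefore $\int_0^{\sqrt N/r}L(\cC_1,X)\,dX/X\preceq N^{-\delta}$, and
by subtraction
$$
\int_{\sqrt N/r}^{\sqrt N}L(\cC_1,X)\,\frac{dX}{X}\preceq N^{-\delta}\,.
$$
On this interval $L(\cC_1,X)=T_1+O(N^{-\delta})$. Hence
$T_1\log r\preceq N^{-\delta}$. \epf

The ideal $\cO_K$ contributes $\lambda(\infty)$ to $T(\cH,\infty)$, but
the other short ideals of $\cH$ might cancel it. We shall sieve out
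those that have a small prime factor. Put $z=(\log N)^{10}$, and let
$\cQ$ be the set of primes that are at most $z$ or divide $N$. An
integer is {\it smooth} if all its prime factors are in $\cQ$, and {\it
rough} if none is. The same words apply to an ideal according to its
norm. Since $|\cQ|\leq2z$, we have
$\sum_{\ell\in\cQ}\ell^{-19/20}\ll(\log N)^{1/2}$, and so
\begin{equation}\label{rankin}
\sum_{k\text{ smooth}}k^{-19/20}\preceq1\,.
\end{equation}

The next lemma counts small elements of a subgroup through their
products. This device is familiar for subgroups of residue rings; see
\cite{BKS}.

\begin{lemma}\label{rough}
The sum of $\Nm(\gb)^{-1/2}$ over the short rough ideals
$\gb\neq\cO_K$ of $\cH$ tends to $0$.
\end{lemma}

\pf These ideals have norm greater than $z$. Let $\cA$ be the set of
those with norm at most $Z$. It is enough to show that
$|\cA|\leq Z^{1/4}$ for all $Z>z$. This is clear if $Z\geq n^4$. Assume
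that $Z<n^4$, and let $k$ be the largest integer with $Z^k<y/2$. Then
$1\leq k\leq\log N$ and $n^{1/k}=Z^{o(1)}$.

Each ideal in $\cA$ is a product of at most $u=\log Z/\log z$ split
prime ideals, no two of which are conjugate. Choose at random one prime
ideal above each split prime. For some choice, the subset $\cA'$ of
ideals composed of chosen primes has at least $2^{-u}|\cA|$ elements.

A product of $k$ elements of $\cA'$ is a short ideal of $\cH$, so there
are at most $n$ such products. Each has at most $ku$ prime factors, so
it arises in at most $k^{ku}$ ways. Therefore
$$
|\cA|\leq(2k)^u\,n^{1/k}\leq Z^{1/10+o(1)}\,,
$$
which is enough. \epf

\noindent{\bf Proof of Theorem~\ref{main}.} Apply (\ref{sieve}) with
$X=N^{1/5}$, taking for $\cD$ the smooth ideals of norm at most
$Y=N^\delta$. By Proposition~\ref{small}, the left side is
$\preceq Y^{1/2}N^{-\delta}=N^{-\delta/2}$.

On the right side, the ideals of norm at least $y/2$ are negligible.
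The others are of the form $\ga=k\gb$, with $\gb\in\cH$ short, and
satisfy $w(\ga)\preceq1$. Suppose that the smooth part of $\ga$ has norm
at most $Y$. Then $w(\ga)$ is $1$ if $\ga$ is rough, and $0$ otherwise.
For any other $\ga$, either $\Nm(\gb)>Y^{1/2}$, or the smooth part of
$k$ exceeds $Y^{1/4}$. There are at most $n$ choices for $\gb$. So the
first kind contributes $\preceq Y^{-1/4}$, and by (\ref{rankin}) the
second contributes $\preceq Y^{-1/80}$. It follows that
\begin{equation}\label{last}
\sum_{\substack{\gb\in\cH\\\text{short, rough}}}\frac{\psi(\gb)}{\Nm(\gb)}
\sum_{k\text{ rough}}\frac{\eta(k)}{k}\,e^{-2\pi k^2\Nm(\gb)/X}
\preceq N^{-\delta/80}\,.
\end{equation}

The inner sum equals
$\sum_{j\text{ smooth}}\mu(j)\eta(j)j^{-1}\lambda(X/(j^2\Nm(\gb)))$. By
(\ref{lambda}), we have $\lambda(x)-\lambda(\infty)\preceq x^{-1/40}$.
So by (\ref{rankin}) the inner sum differs from
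$$
\lambda_0=\lambda(\infty)\prod_{\ell\in\cQ}\Big(1-\frac{\eta(\ell)}{\ell}\Big)
$$
by $\preceq(X/\Nm(\gb))^{-1/40}$. These errors contribute
$\preceq X^{-1/40}$ to (\ref{last}). By Lemma~\ref{rough}, what remains
is $\lambda_0(1+o(1))$. Hence $\lambda_0\preceq N^{-\delta/80}$. But
$|\lambda_0|=N^{o(1)}$, by (\ref{lambda}) and (\ref{rankin}). This
contradiction proves the theorem. \epf

\noindent{\bf Proof of Corollary~\ref{finite}.} In case (ii) we have
$R\leq N_0^2\leq B^2$. In case (i), let $\ell\nmid N_0$. The
$\ell$-component of $\varepsilon$ has conductor dividing $\ell$ if $\ell$
is odd, and dividing $8$ if $\ell=2$. Its order is at most $2$ unless
$\ell\mid B$. So $d\leq2B$ and $R\leq2B^2$. In both cases
$N\leq(2B)^{2\kappa}$ for an exceptional form, and each level carries
finitely many newforms. \epf

Two questions are left open. Theorem~\ref{main} shows that an
exceptional CM form of level $p^m$ has bounded $m$, and that $m=2$
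occurs for only finitely many $p$. It does not bound $p$ for a fixed
$m\geq3$.

\begin{question}
Are there only finitely many exceptional CM newforms of prime power
level?
\end{question}

The factor $\gcd(N_0,d)$ in $R$ is used only in Proposition~\ref{orbit},
where we conjugate $\eta_2$ without moving $\eta_1$.

\begin{question}
Does Theorem~\ref{main} hold with $R=\prod_{\ell\mid N_0}\ell$?
\end{question}

\section{Mordell--Weil groups and Gross's curves}

We first recall what is known for the forms that are not exceptional.

\begin{proposition}\label{bsd}
If the CM newform $f$ is not exceptional, then $A_f(\Q)$ has rank
$r(f)\dim A_f$, and the Tate--Shafarevich group of $A_f$ over $\Q$ is
finite. If $r(f)=0$, the full Birch and Swinnerton-Dyer conjecture
holds for $A_f$.
\end{proposition}

\pf All conjugates of $f$ have order of vanishing $r(f)$ at $s=1$. For
a CM newform with $L(A_f,1)\neq0$, the full conjecture is a theorem of
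Burungale and Flach \cite{BF}. For trivial Nebentypus and a simple
zero, the assertions are due to Gross and Zagier \cite{GZ} and to
Kolyvagin and Logachev \cite{KL}. \epf

Let $C$ be an elliptic curve over $H$ whose Grossencharacter is
$\psi\circ\Nm_{H/K}$. Let $L\supseteq H$ be a finite abelian extension
of $K$. For a character $\xi$ of $\Gal(L/K)$, let $f_\xi$ be the newform
of the primitive character attached to $\psi\xi$. Then
$$
L(C/L,s)=\prod_\xi L(f_\xi,s)\,L(\overline{f_\xi},s)\,.
$$
By Faltings's isogeny theorem, the Weil restriction of $C$ from $L$ to
$\Q$ is isogenous to a product of varieties $A_{f_\xi}$. Suppose that no
$f_\xi$ is exceptional. Then Proposition~\ref{bsd} gives
\begin{equation}\label{rankformula}
\rank C(L)=\ord_{s=1}L(C/L,s)=2\sum_\xi r(f_\xi)\,,
\end{equation}
and the Tate--Shafarevich group of $C$ over $L$ is finite.

\medskip

\noindent{\bf Proof of Theorem~\ref{curves}.} By
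\cite[Theorem~7.44]{Shimurabook}, the hypothesis on the torsion points
means that the Grossencharacter of $C$ is of the form
$\psi\circ\Nm_{H/K}$. Since $H/K$ is unramified, $\psi$ is unramified
outside $B$, and so is each $\psi\xi$. Thus $f_\xi$ satisfies condition
(i) of Corollary~\ref{finite}. Its level is at least $D$, so it is not
exceptional. As $D>4B$, some prime factor of $D$ does not divide $B$,
and the Nebentypus of $f_\xi$ is ramified at that prime. Hence
$r(f_\xi)=0$ for all $\xi$, and we conclude by (\ref{rankformula}). \epf

\noindent{\bf Proof of Theorem~\ref{gross}.} The CM newforms of level
$p^2$ have $N_0=1$, so they are not exceptional. Part (i) then follows
from Proposition~\ref{bsd}.

The Grossencharacter of $A(p)$ over $H$ is $\psi\circ\Nm_{H/K}$
\cite{Gross}. If $L/K$ is unramified outside $B$, every $f_\xi$
satisfies condition (i) of Corollary~\ref{finite}. If its conductor
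divides $\gp\gn$, every $f_\xi$ satisfies condition (ii). All these
forms have level at least $p$. So none is exceptional, and part (ii)
follows from (\ref{rankformula}).

Finally, let $L$ be as in (iii). Part (ii) applies, with $B$ replaced by
$1$ or by $\ell$. The field $L$ is the compositum of $H$ with an abelian
extension of $\Q$ of odd degree. So each $\xi$ is the product of an
unramified character and $\rho\circ\Nm$, for a Dirichlet character
$\rho$ of odd order. The Nebentypus of $f_\xi$ is $\rho^2$, which is
trivial only for the $h$ unramified characters $\xi$. For these the sign
is $\left(\frac2p\right)$, by \cite{Gross}. This proves (iii). \epf

\end{document}
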